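\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ul}{\underline}
\newcommand{\rmax}{\widetilde{\max}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Subvarieties and Monge-Amp\`ere Type Equations]
{Subvarieties and the Solvability of \\ Monge-Amp\`ere Type Equations \\ on Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For K\"ahler data, subvarieties decide whether the $J$-equation and the inverse
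$\sigma_k$ equations are solvable. We show that this criterion fails for Hermitian
data in every dimension $n \geq 6$, and that it holds for all Hermitian data on almost
homogeneous manifolds. In particular, on a homogeneous manifold these equations are
solvable, up to a constant factor, for every positive right hand side.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,\omega)$ be a closed connected Hermitian manifold, $n \geq 2$. Let $\chi$ be
a second Hermitian form on $M$ and $\psi$ a smooth positive function. We call
$u \in C^\infty(M)$ \emph{admissible} if
\[ \chi_u := \chi + \ddb u > 0 . \]
Fix $1 \leq \alpha \leq n-1$. We look for an admissible $u$ and a constant $b$ with
\begin{equation}
\label{eq}
 \chi_u^n = e^b \psi \, \chi_u^{n-\alpha} \wedge \omega^\alpha .
\end{equation}

The omitted case $\alpha = n$ is the complex Monge-Amp\`ere equation, which is always
solvable \cite{Yau, TW}. For $\alpha = 1$, \eqref{eq} is the $J$-equation of
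Donaldson \cite{Don} and X.~Chen \cite{XChen}, and it may have no solution. When
$\omega, \chi$ are K\"ahler and $\psi$ is constant, Song and Weinkove \cite{SW} and
Fang, Lai and Ma \cite{FLM} proved that \eqref{eq} is solvable exactly when some
admissible $\ul u$ satisfies the \emph{cone condition}
\begin{equation}
\label{cone0}
 n \chi_{\ul u}^{n-1} > (n-\alpha) e^b \psi \, \chi_{\ul u}^{n-\alpha-1} \wedge \omega^\alpha .
\end{equation}
Guan and Sun \cite{GS} derived gradient and second order estimates from
\eqref{cone0} for general Hermitian data. The analytic theory was completed by Sun
\cite{Sun1, Sun2}, Sz\'ekelyhidi \cite{Sz}, and Guo and Song \cite{GuoSong}; see
also \cite{GuoSong2}. All of these results assume that a subsolution of some kind
exists.

For K\"ahler data, Lejmi and Sz\'ekelyhidi \cite{LS} conjectured that the cone
condition can be tested on subvarieties, as in the Nakai-Moishezon criterion. This was
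proved for toric manifolds by Collins and Sz\'ekelyhidi \cite{CS}, and in general,
together with its extension to $\alpha > 1$, through the work of G.~Chen \cite{GChen},
Datar and Pingali \cite{DaP}, Song \cite{Song}, and Fang and Ma \cite{FM}. The general
proofs rest on cohomological identities, which are lost when $\omega$ or $\chi$ is not
closed or $\psi$ is not constant.

The criterion itself still makes sense. For an irreducible subvariety $V$ of dimension
$p$ define the \emph{slope}
\begin{equation}
\label{slope}
 \mu(V) = \inf_{u \text{ admissible}} \; \sup_{V_{\rm reg}} \; \binom{p}{\alpha}
 \frac{\psi \, \chi_u^{p-\alpha} \wedge \omega^\alpha |_V}{\chi_u^p |_V},
\end{equation}
with $\mu(V) = 0$ if $p < \alpha$. If \eqref{eq} is solvable, then
\begin{equation}
\label{NM}
 \mu(V) < \mu(M) \quad \text{for every irreducible subvariety } V \neq M .
\end{equation}
For K\"ahler data, $\mu(V)$ dominates the cohomological slope of $V$. When moreover
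$\alpha = 1$, the twisted existence theorem of \cite{GChen} shows that the uniform
version of \eqref{NM} is sufficient. The Hermitian form of the Lejmi-Sz\'ekelyhidi
problem asks whether \eqref{NM}, or its uniform version, is sufficient in general. To
our knowledge this has been open. We show that the answer is no.

\begin{theorem}
\label{thm-counter}
Let $n \geq 6$ and $1 \leq \alpha \leq n-1$. There are a closed complex manifold $M^n$,
Hermitian forms $\omega, \chi$ and $\epsilon > 0$ such that, with $\psi = 1$,
\[ \mu(V) \leq \mu(M) - \epsilon \quad
   \text{for every irreducible subvariety } V \neq M, \]
but \eqref{eq} has no admissible solution.
\end{theorem}

The obstruction is a lamination by complex hypersurfaces whose transversal is a Cantor
set. Our second result shows that such obstructions do not occur when there are enough
holomorphic vector fields.

Let $\fg$ be a finite dimensional space of holomorphic vector fields on $M$. More
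generally, $\fg$ may consist of vector fields on a Galois covering of $M$, provided
that the deck transformations preserve $\fg$ and a Hermitian inner product on $\fg$.
Let $Z \subset M$ be the analytic set where $\fg$ does not span the tangent space.

\begin{theorem}
\label{thm-main}
Suppose $Z \neq M$. For arbitrary $\omega, \chi, \psi$ the following are equivalent:
\begin{enumerate}
\item equation \eqref{eq} has an admissible solution;
\item condition \eqref{NM} holds;
\item $\mu(V) < \mu(M)$ for the finitely many irreducible components $V$ of $Z$,
$\Sing Z$, $\Sing \Sing Z, \ldots$.
\end{enumerate}
\end{theorem}

This covers all almost homogeneous manifolds, such as smooth toric and spherical
varieties and diagonal Hopf manifolds. On a toric manifold only the invariant
subvarieties appear in (3), although the data need not be invariant. When $Z$ is empty
there is nothing to check.

\begin{corollary}
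\label{cor}
Suppose that $M$ is homogeneous, or that $M$ carries a K\"ahler metric of nonnegative
holomorphic bisectional curvature. Then \eqref{eq} has an admissible solution for all
Hermitian forms $\omega, \chi$ and all smooth $\psi > 0$.
\end{corollary}

As far as we know, this is new for nonconstant $\psi$ even on flat tori and on $\PP^n$.
For K\"ahler data with $\alpha = 1$, constant $\psi$ and nonnegative bisectional
curvature it goes back to \cite{XChen}. Delano\"e \cite{Del} and Urbas \cite{Urb} asked
whether real Hessian quotient equations are unobstructed in this sense. Sroka
\cite{Sroka} proved that they are on surfaces and pointed out the contrast with the
complex case. Corollary~\ref{cor} gives a class of manifolds on which the complex
equations are unobstructed too. We do not know whether \eqref{NM} is sufficient in
dimensions $2 \leq n \leq 5$, or for non-closed data on every K\"ahler manifold.

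As in \cite{GS}, we work with the cone condition. Condition \eqref{cone0} is an
inequality for the restriction of $\chi_{\ul u}$ to complex hyperplanes, and restriction
to a hyperplane strictly improves the operator \cite[Lemma 4.2]{GS}. Guan and Sun use
this gap, together with comparison to $\ul u$ \cite[Lemma 2.1]{GS}, to obtain estimates.
We compute the gap exactly and use it to construct $\ul u$. The gap is at least the
reciprocal of the complex Hessian in a direction transverse to the hyperplane.
Averaging along vector fields at scale $r$ costs $O(r^2)$, and a quasi-plurisubharmonic
function cannot have a radial Hessian of size $r^{-2}$ at all scales. So at some scale
the gap exceeds the cost. In the counterexample the transverse Hessian is of size
$d^{a-2}$, where $d$ is the distance to the lamination and $a < 1$, and the gap
$d^{2-a}$ is too small.

Section~\ref{sec-prelim} contains two algebraic lemmas and the existence theorem under
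the cone condition. The averaging is carried out in Section~\ref{sec-average}; treating
the radius as a variable is an idea of Kiselman \cite{Kis} and Demailly \cite{Dem}. In
Section~\ref{sec-glue} we glue along subvarieties by the method of \cite{DP, CS, GChen}
and prove Theorem~\ref{thm-main} and Corollary~\ref{cor}. Theorem~\ref{thm-counter} is
proved in Section~\ref{sec-counter}.

\section{Preliminaries}
\label{sec-prelim}

Replacing $\omega$ by $\psi^{1/\alpha} \omega$, we assume from now on that $\psi = 1$.
We identify real $(1,1)$ forms with Hermitian forms and write
$W(e) = W_{i \bar j} e^i \bar e^j$. Let $S_k$ be the $k$-th elementary symmetric
function, and $S_{k;i}$ the same function with the $i$-th variable omitted.

For $W > 0$ and a complex subspace $E \subset T_x M$, let $P_E(W) = P_E(W;\omega)$ be
$S_\alpha$ of the eigenvalues of $\omega|_E$ with respect to $W|_E$. We omit $E$ when
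$E = T_x M$, and $H$ always denotes a complex hyperplane. The function $P_E$ is convex,
nonincreasing and homogeneous of degree $-\alpha$ in $W$. It is nondecreasing in
$\omega$ and in $E$. In this notation \eqref{eq} says that $P(\chi_u)$ is constant, and
\[ \mu(V) = \inf_u \sup_{x \in V_{\rm reg}} P_{T_x V}(\chi_u). \]

Put $\mu = \mu(M)$. At a maximum point of $\phi - u$ we have
$P(\chi_\phi) \geq P(\chi_u)$ for admissible $\phi$ and $u$. Taking $u = 0$ gives
$\mu > 0$. Taking $u$ to be a solution shows that its constant is $\mu$. Accordingly, we
say that an admissible function $\ul u$ \emph{satisfies the cone condition} at $x$ if
\begin{equation}
\label{cone}
 P_H(\chi_{\ul u}) < \mu \quad \text{for all } H \subset T_x M .
\end{equation}
This is \eqref{cone0} with $e^b = \binom{n}{\alpha} / \mu$.

The first lemma is a quantitative form of \cite[Lemma 4.2]{GS}.

\begin{lemma}
\label{lem-gap}
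Suppose $W > 0$ and $P(W) \leq \bar\mu$. Let $H = \ker \ell$. For every vector
$e \neq 0$,
\[ P_H(W) \leq P(W) \Big( 1 - c_0 \frac{|\ell(e)|^2}{|\ell|_\omega^2 \, (W+\omega)(e)} \Big), \]
where $c_0 > 0$ depends only on $n$ and $\bar\mu$. In particular $P_H(W) < P(W)$.
\end{lemma}

\begin{proof}
Choose a basis with $\omega = I$ and $W = \operatorname{diag}(1/\kappa_i)$, and put
$\nu_i = \kappa_i |\ell_i|^2 / \sum_j \kappa_j |\ell_j|^2$. In a $W$-orthonormal basis
$\omega$ is $\operatorname{diag}(\kappa_i)$, and the components of the unit normal of
$H$ have squared moduli $\nu_i$. The cofactor formula gives
\[ \det (I + t \omega|_H) = \sum_i \nu_i \prod_{j \neq i} (1 + t \kappa_j). \]
Hence
\begin{equation}
\label{PH}
 P_H(W) = \sum_i \nu_i S_{\alpha;i}(\kappa), \qquad
 P(W) - P_H(W) = \sum_i \nu_i \kappa_i S_{\alpha-1;i}(\kappa).
\end{equation}
By Maclaurin's inequality,
$S_{\alpha;i} \leq C_n \bar\mu^{1/\alpha} S_{\alpha-1;i}$. Since
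$S_\alpha = \kappa_i S_{\alpha-1;i} + S_{\alpha;i}$, we obtain
$\kappa_i S_{\alpha-1;i} \geq c_0 S_\alpha \kappa_i / (1+\kappa_i)$. The function
$\kappa/(1+\kappa)$ is increasing, so the Chebyshev and Cauchy-Schwarz inequalities
give
\[ \sum_i \nu_i \frac{\kappa_i}{1+\kappa_i}
   \geq \frac{1}{|\ell|_\omega^2} \sum_i \frac{|\ell_i|^2}{1 + 1/\kappa_i}
   \geq \frac{|\ell(e)|^2}{|\ell|_\omega^2 \, (W+\omega)(e)} . \qedhere \]
\end{proof}

The next lemma extends the convexity of $P_E$ by allowing $\omega$ to vary. It is
related to the inequality of \cite{GLZ} used in \cite{FLM, GS}. We regard forms on $E$
as matrices.

\begin{lemma}
\label{lem-jensen}
Let $m$ be a compactly supported probability measure on a complex vector space $\fg$,
invariant under $\xi \mapsto e^{i\theta} \xi$. Let $A_\xi = I + a(\xi)$ with $a$ complex
linear, and let $W_\xi > 0$ depend continuously on $\xi$. Then
\[ P_E \Big( \int W_\xi \, dm; \, I \Big) \leq \int P_E(W_\xi; A_\xi^* A_\xi) \, dm . \]
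\end{lemma}

\begin{proof}
The integrand on the right is the sum of the principal $\alpha \times \alpha$ minors of
$A_\xi W_\xi^{-1} A_\xi^*$. So it suffices to treat one minor
$\det (R_\xi W_\xi^{-1} R_\xi^*)$, where $R_\xi$ consists of $\alpha$ rows of $A_\xi$.
Put
\[ \bar W = \int W_\xi \, dm, \qquad G = R_0 \bar W^{-1} R_0^*, \qquad
   B = \bar W^{-1} R_0^* G^{-1}. \]
Then $R_0 B = I$ and $B^* \bar W B = G^{-1}$. By the Cauchy-Binet formula and the
Cauchy-Schwarz inequality,
\[ \log \det (R_\xi W_\xi^{-1} R_\xi^*)
   \geq \log |\det R_\xi B|^2 - \log \det (B^* W_\xi B). \]
The first term on the right is plurisubharmonic in $\xi$ and vanishes at $0$, so its
integral is nonnegative. By concavity of $\log\det$, the integral of
$\log \det (B^* W_\xi B)$ is at most $-\log\det G$. Jensen's inequality now gives
$\int \det (R_\xi W_\xi^{-1} R_\xi^*) \, dm \geq \det G$.
\end{proof}

We shall use the following known estimate.

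\begin{theorem}[\cite{Sz}; see also \cite{GS, Sun2}]
\label{thm-est}
Let $\ul u$ be admissible. Let $h$ range over a family of functions, bounded in
$C^\infty(M)$, such that $P_H(\chi_{\ul u}) \leq h - \epsilon$ for all $H$ and some
fixed $\epsilon > 0$. Then the admissible solutions of $P(\chi_u) = h$,
$\sup_M u = 0$, are bounded in $C^\infty(M)$.
\end{theorem}

The following consequence is a variant of results in \cite{Sun1, GuoSong}. We give the
proof because our normalization of the constant is different.

\begin{proposition}
\label{prop-exist}
If an admissible function $\ul u$ satisfies the cone condition on $M$, then \eqref{eq}
has an admissible solution.
\end{proposition}

\begin{proof}
Let $h_0 = P(\chi_{\ul u})$ and $h_2 = \mu$. By Lemma~\ref{lem-gap} and \eqref{cone}
there is a smooth $h_1$ with
\[ \max_H P_H(\chi_{\ul u}) < h_1 < \min (h_0, h_2). \]
Interpolate linearly to define $h_t$ for $0 \leq t \leq 2$, and consider
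$P(\chi_{u_t}) = e^{b_t} h_t$. At $t = 0$ it is solved by $\ul u$. By the maximum
principle and Fredholm theory, the linearization in $(u,b)$ is an isomorphism from
$C^{2,\gamma}/\R \times \R$ to $C^\gamma$. So the set of solvable $t$ is open.

Evaluating at a minimum of $u_t - \ul u$ bounds $b_t$ from above. We claim that
$b_t \geq 0$. For $t \leq 1$, at a maximum of $u_t - \ul u$ we have
$P(\chi_{u_t}) \geq h_0 \geq h_t$. For $t \geq 1$ we have
$\sup P(\chi_{u_t}) \geq \mu \geq h_t$. Thus $e^{b_t} h_t \geq h_1$ for all $t$, and
Theorem~\ref{thm-est} shows that the set of solvable $t$ is closed.
\end{proof}

\section{The averaging construction}
\label{sec-average}

In this section we show that the cone condition is needed only near $Z$.

\begin{proposition}
\label{prop-average}
If an admissible function $\ul u$ satisfies the cone condition in a neighborhood of
$Z$, then some admissible function satisfies it on all of $M$.
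\end{proposition}

\begin{proof}
Choose an open set $N \supset Z$ and $\epsilon > 0$ with
$P_H(\chi_{\ul u}) \leq \mu - \epsilon$ over $N$, and put $K = M \setminus N$. Let
$\Phi_\xi$ be the time one flow of $\xi \in \fg$, and let $\sigma$ be the invariant
probability measure on the unit sphere of $\fg$. If $\fg$ lives on a covering we work
there. The vector fields are then bounded, hence complete, and the functions
constructed below are invariant under the deck group.

By the definition of $\mu$, for any $\epsilon' \in (0,1)$ there is an admissible $u$
with
\[ P(\chi_u) \leq \mu + \epsilon', \qquad \sup_M u = 0 . \]
Define
\[ U(x,s) = \int u(\Phi_{e^s \xi} x) \, d\sigma(\xi). \]
Given parameters $A \geq 1$, $\delta \in (0,\frac12)$ and $s_1 < s_0 < 0$ with
$A e^{2 s_0} \leq \frac12$, put $t = A e^{2s}$ and
\begin{align*}
 g(x,s) &= (1-t) U(x,s) + t \ul u(x) + (s - s_1) - \frac{\delta}{2} (s - s_1)^2, \\
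 v(x) &= \delta \log \int_{s_1}^{s_0} e^{g(x,s)/\delta} \, ds .
\end{align*}
We show that $v$ satisfies the cone condition when $A, \delta, s_0, s_1, \epsilon'$ are
chosen suitably, in this order. The constants $C, c, C_i, c_i$ below depend neither on
these parameters nor on $u$.

\emph{Step 1: an estimate at every point.} Fix $x$ and $H = \ker \ell \subset T_x M$
with $|\ell|_\omega = 1$. Let $dw$ be the probability measure on $[s_1,s_0]$
proportional to $e^{g(x,s)/\delta} ds$. Let $m$ be the image of $dw \otimes d\sigma$
under $(s,\xi) \mapsto e^s \xi$. It is circle invariant, and
\begin{equation}
\label{rho}
 \rho := \int |\xi|^2 \, dm \geq e^{2 s_1}.
\end{equation}
Let $W_\xi, \chi_\xi, \omega_\xi$ be the values at $x$ of the pullbacks by $\Phi_\xi$ of
$\chi_u, \chi, \omega$. Then $P(W_\xi;\omega_\xi) \leq \mu + \epsilon'$.

Differentiating the definition of $v$ gives $\ddb v \geq \int \ddb g \, dw$. Therefore
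\[ \chi_v \geq \int \big[ (1 - A|\xi|^2)(W_\xi + \chi - \chi_\xi)
   + A |\xi|^2 \chi_{\ul u} \big] \, dm . \]
The part of $\chi - \chi_\xi$ that is linear in $\xi$ integrates to zero. Hence
\begin{equation}
\label{chiv}
 \chi_v \geq (1 - A\rho) \bar W + (A - C_1) \rho \, \chi_{\ul u}, \qquad
 \bar W := \int \frac{1 - A|\xi|^2}{1 - A\rho} W_\xi \, dm .
\end{equation}
We require $A \geq C_1$, so that $v$ is admissible.

In an $\omega$-orthonormal basis of $H$ we can write
$\omega_\xi|_H = I + a(\xi) + a(\xi)^* + O(|\xi|^2)$ with $a$ complex linear. So
$A_\xi^* A_\xi \leq (1 + C|\xi|^2) \, \omega_\xi|_H$ for $A_\xi = I + a(\xi)$. Write
$\xi_x$ for the value of $\xi$ at $x$, and set
\[ q(\xi) = (W_\xi + \omega_\xi)(\xi_x), \qquad
   J = \int \frac{|\ell(\xi_x)|^2}{q(\xi)} \, dm, \]
where the integrand is taken to be $0$ if $\xi_x = 0$. Apply Lemma~\ref{lem-jensen},
and then Lemma~\ref{lem-gap} to $(W_\xi, \omega_\xi)$ with $e = \xi_x$. This gives
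\begin{align*}
 (1 - A\rho) P_H(\bar W)
 &\leq \int (1 - A|\xi|^2)(1 + C|\xi|^2) P_H(W_\xi;\omega_\xi) \, dm \\
 &\leq (\mu + \epsilon')(1 - A\rho) + C\rho - c_1 J .
\end{align*}
By \eqref{chiv}, convexity and homogeneity,
\[ P_H(\chi_v) \leq (1 - C_1 \rho)^{-\alpha-1}
   \big[ (1 - A\rho) P_H(\bar W) + (A - C_1) \rho \, P_H(\chi_{\ul u}) \big]. \]
The bracket is at most $C$, because $A\rho \leq \frac12$. We conclude that
\begin{equation}
\label{main}
 P_H(\chi_v) \leq \mu + \epsilon' + C_2 \rho
   + A \rho \, \big( P_H(\chi_{\ul u}) - \mu \big) - c_1 J .
\end{equation}
Now fix $A \geq \max (1, C_1, (C_2+1)/\epsilon)$. Then
\begin{equation}
\label{goal}
 P_H(\chi_v) \leq \mu + \epsilon' - \rho
\end{equation}
for $x \in N$. It remains to obtain \eqref{goal} for $x \in K$.

\emph{Step 2: bounds for $U$ over $K$.} The map $\zeta \mapsto \Phi_{\zeta\xi} x$ is a
holomorphic integral curve of $\xi$, and $\xi$ is invariant under its own flow. Applying
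the Laplacian in $\zeta$ and averaging over circles, we find for $s \leq 1$
\begin{equation}
\label{Uss}
 U_{ss} = 4 Q(s) + O(e^{2s}), \qquad Q(s) := \int q(e^s \xi) \, d\sigma \geq 0 .
\end{equation}
So $\tilde U = U + C e^{2s}$ is convex in $s \leq 1$. It is bounded as
$s \to -\infty$, hence nondecreasing.

There is $s_* < 0$ such that, for all $x \in K$, the map $\xi \mapsto \Phi_\xi x$ is a
uniform submersion on the ball $|\xi| \leq e^{s_*}$. It therefore pushes Lebesgue
measure forward to a measure with bounded density. Since $u$ is
$\chi$-plurisubharmonic and $\sup u = 0$, we have $\|u\|_{L^1(M)} \leq C$. Thus the mean
of $u(\Phi_\xi x)$ over this ball is at least $-C$, and $\tilde U(x,s_*) \geq -C$ by
monotonicity. Also $\tilde U(x,1) \leq C$. Convexity now gives, for $x \in K$ and
$s \leq s_*$,
\begin{equation}
\label{Us}
 - C e^{2s} \leq U_s \leq C_3, \qquad |U| \leq C (1 + |s|).
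\end{equation}

\emph{Step 3: a lower bound for $J$ over $K$.} We have
\begin{align*}
 g_s &= (1-t) U_s + 2t (\ul u - U) + 1 - \delta (s - s_1), \\
 g_{ss} &= (1-t) U_{ss} - 4t U_s + 4t (\ul u - U) - \delta .
\end{align*}
Given $\delta$, choose $s_0 \leq s_*$ so negative that $C A e^{2s} (1 + |s|) \leq \delta$
for $s \leq s_0$, with $C$ large. Put $s_1 = s_0 - (C_3 + 2)/\delta$. By \eqref{Uss} and
\eqref{Us}, for $x \in K$,
\[ g_s(x,s_1) \geq 0 \geq g_s(x,s_0), \qquad g_{ss} \geq 2Q - 2\delta . \]
Integrating by parts and using the signs of the boundary terms,
\[ \int e^{2s} g_{ss} \, dw
   \leq - \int e^{2s} \Big( 2 g_s + \frac{g_s^2}{\delta} \Big) dw \leq \delta \rho . \]
Consequently
\[ \int |\xi|^2 q(\xi) \, dm = \int e^{2s} Q \, dw \leq 2 \delta \rho . \]
Since $\fg$ spans the tangent spaces over the compact set $K$, we have
$\int |\ell(\xi_x)| \, d\sigma \geq c_2$. By the Cauchy-Schwarz inequality,
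\[ c_2^2 \rho^2 \leq \Big( \int |\xi| \, |\ell(\xi_x)| \, dm \Big)^2
   \leq 2 \delta \rho \, J . \]
So $J \geq c_2^2 \rho / (2\delta)$. By \eqref{main}, inequality \eqref{goal} holds over
$K$ once $\delta$ is small enough.

Finally choose $\epsilon' < e^{2 s_1}$. Then \eqref{rho} and \eqref{goal} give
$P_H(\chi_v) < \mu$ everywhere.
\end{proof}

\section{The cone condition near subvarieties}
\label{sec-glue}

We use two standard tools. First, for every analytic set $Y \subsetneq M$ there is a
function $\eta_Y$, smooth on $M \setminus Y$, which tends to $-\infty$ along $Y$ and
satisfies $\ddb \eta_Y \geq -C\omega$ \cite[Lemma 2.1]{DP}. We put
$\eta_\emptyset = 0$.

Second, let $\rmax$ be a regularized maximum which equals $\max$ when its arguments
differ by at least $1$. The complex Hessian of $\rmax(f_1,f_2)$ dominates a convex
combination of those of $f_1$ and $f_2$. Hence $\rmax$ preserves admissibility and the
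cone condition.

\begin{proposition}
\label{prop-glue}
Let $Y \subsetneq M$ be an analytic set. Suppose that $\mu(V) < \mu$ for every
irreducible component $V$ of $Y$, $\Sing Y$, $\Sing\Sing Y, \ldots$. Then some
admissible function on $M$ satisfies the cone condition in a neighborhood of $Y$.
\end{proposition}

\begin{proof}
We argue by induction on $\dim Y$; the case $Y = \emptyset$ is trivial. Let $u'$ be the
function already obtained for $Y' = \Sing Y$, and let $\eta = \eta_{Y'}$. Choose $R > 1$
such that $u'$ satisfies the cone condition on $\{\eta \leq 1 - R\}$.

For each component $V$ of $Y$ choose an admissible $\phi$ with
$\sup_{V_{\rm reg}} P_{TV}(\chi_\phi) < \mu$, and put $\phi_V = \phi + \tau \eta$. For
small $\tau > 0$, the function $\phi_V$ is admissible on $M \setminus Y'$, and
$P_{TV}(\chi_{\phi_V}) < \mu$ on $V \setminus Y'$. After subtracting a constant from
$u'$ and then choosing $R' > R$, we have for all $V$
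\[ u' \leq \phi_V - 2 \ \text{ on } \{-R \leq \eta \leq 1 - R\}, \qquad
   u' \geq \phi_V + 3 \ \text{ on } \{\eta \leq -R'\}. \]

The compact sets $V^\circ = V \cap \{\eta \geq -R' - 1\}$ are disjoint and lie in
$Y_{\rm reg}$. Let $d_V$ be the distance to $V$. Along $V^\circ$ the form $\ddb d_V^2$
is nonnegative with kernel $TV$. So at points of $V^\circ$, as $L \to \infty$,
\[ P_H \big( \chi_{\phi_V} + L \ddb d_V^2 \big) \searrow P_{H \cap TV}(\chi_{\phi_V})
   \leq P_{TV}(\chi_{\phi_V}) < \mu . \]
By monotonicity and compactness, for large $L$ the function
$\phi_V' = \phi_V + L d_V^2$ is admissible and satisfies the cone condition in a
neighborhood of $V^\circ$. We take these neighborhoods disjoint and so small that
$L d_V^2 \leq 1$ on them.

Define $w = u'$ on $\{\eta < -R'\}$. On the neighborhood of $V^\circ$, define
$w = \rmax(u', \phi_V')$ where $\eta < 1 - R$, and $w = \phi_V'$ where $\eta > -R$.
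These definitions agree on overlaps. They give a smooth function which is admissible and
satisfies the cone condition on a compact neighborhood $N_1$ of $Y$.

For small $\tau'$ the function $\tau' \eta_Y$ is admissible off $Y$. Choose $C$ with
$\tau' \eta_Y + C \geq w + 2$ on $\partial N_1$. The function equal to
$\rmax(w, \tau' \eta_Y + C)$ on $N_1$, and to $\tau' \eta_Y + C$ elsewhere, is
admissible on $M$ and equals $w$ near $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $u$ is a solution, then $P(\chi_u) = \mu$. By Lemma~\ref{lem-gap} and compactness,
$\max_{x,H} P_H(\chi_u) < \mu$. Every tangent space of a proper subvariety lies in a
hyperplane, so (1) implies (2) on any manifold. Clearly (2) implies (3). Finally, (3)
implies (1) by Propositions~\ref{prop-glue}, \ref{prop-average} and \ref{prop-exist}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $M$ is homogeneous, take $\fg = H^0(M,TM)$. In the second case, Mok's theorem
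\cite{Mok} says that the universal cover is a K\"ahler product $\C^k \times M_0$, where
$\C^k$ is flat and $M_0$ is biholomorphic to a Hermitian symmetric space of compact
type. The deck transformations are isometries preserving this splitting. Take
$\fg = \C^k \oplus H^0(M_0, TM_0)$, with the Euclidean and $L^2$ inner products. In both
cases $Z$ is empty.
\end{proof}

\section{The counterexample}
\label{sec-counter}

The manifold is a flat $\PP^1$-bundle over a Schottky manifold of the kind introduced by
Nori \cite{Nori}.

Let $\Gamma \subset SL_2(\R)$ be a classical Schottky group of rank two. Its limit set
$\Lambda \subset \R\PP^1 \subset \PP^1$ is a Cantor set; put
$\Omega = \PP^1 \setminus \Lambda$. We identify the closed hyperbolic ball
$\bar{\mathbb H}^3$ with the nonzero semipositive Hermitian $2 \times 2$ matrices modulo
scaling. The group $\Gamma$ acts freely, properly discontinuously and cocompactly on
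$\Omega$ and on $\bar{\mathbb H}^3 \setminus \Lambda$. Being free of rank two, it is
Zariski dense in $SL_2(\C)$.

Regard $\PP^5$ as the projective space of complex $2 \times 3$ matrices $X$. Let
$D \subset \PP^5$ be the connected open set where the column space of $X$ is not a line
belonging to $\Lambda$. The map $[X] \mapsto [XX^*]$ from $D$ to
$\bar{\mathbb H}^3 \setminus \Lambda$ is proper and equivariant. Therefore
\[ M = \Gamma \backslash (D \times \PP^{n-6} \times \PP^1) \]
is a closed complex manifold of dimension $n$. Here $SL_2(\C)$ acts on $X$ and on
$[\zeta] \in \PP^1$ by left multiplication, and trivially on $\PP^{n-6}$.

We have $TM = \cF \oplus \cV$, where $\cF$ is tangent to $D \times \PP^{n-6}$ and $\cV$
to $\PP^1$. The compact set
\[ S = \Gamma \backslash (D \times \PP^{n-6} \times \Lambda) \]
is a union of leaves of $\cF$.

\begin{lemma}
\label{lem-transverse}
There is a compact set $\mathcal K$ in the bundle of hyperplanes of $TM$ which contains
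no hyperplane $\cF_x$, but contains $T_x V$ for every hypersurface $V \subset M$ and
every $x \in V_{\rm reg}$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ consist of the hyperplanes which, after lifting, contain the tangent
space of the $SL_2(\C)$-orbit. This is a closed condition. It excludes $\cF_x$, because
$SL_2(\C)$ is transitive on $\PP^1$.

The preimage $\hat V$ of $V$ is a $\Gamma$-invariant hypersurface in
$D \times \PP^{n-6} \times \PP^1$. The complement of this open set in
$\PP^5 \times \PP^{n-6} \times \PP^1$ lies in a smooth image of
$\R\PP^1 \times \PP^2 \times \PP^{n-6} \times \PP^1$, which has real dimension $2n-5$.
By Shiffman's theorem \cite{Shi}, an analytic set of pure dimension $p$ extends across a
closed set of zero $(2p-1)$-dimensional Hausdorff measure. So the closure of $\hat V$ is
analytic, hence algebraic. Its stabilizer in $SL_2(\C)$ is Zariski closed and contains
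$\Gamma$, so it is all of $SL_2(\C)$. Thus $T_x V \in \mathcal K$.
\end{proof}

We next construct a function that behaves like the distance to $\Lambda$. For
$\xi \in \C^2$, subscripts $\xi$ and $\bar\xi$ denote complex directional derivatives.

\begin{lemma}
\label{lem-F}
On $\{\zeta \in \C^2 \setminus \{0\} : [\zeta] \in \Omega\}$ there is a smooth positive
$\Gamma$-invariant function $F$ such that $F(\tau\zeta) = |\tau|^2 F(\zeta)$ for
$\tau \in \C^*$, and
\begin{equation}
\label{good}
 F_{\xi\bar\xi} > 0 \quad \text{whenever } [\xi] \in \Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Call a function \emph{good} where it satisfies \eqref{good}. We may take $\xi$ real. We
shall use that $(\Omega \times \Lambda)/\Gamma$ is compact.

A partition of unity gives a smooth positive invariant function $F_1$ with the required
homogeneity. The function $y = \operatorname{Im}(\zeta_2 \bar\zeta_1)$ is invariant and
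has the same homogeneity. For real $\xi$ we have $y_{\xi\bar\xi} = 0$, and
$y_\xi \neq 0$ if $[\zeta] \neq [\xi]$. Hence for large $L_1$ the function
$F_2 = F_1 + L_1 y^2 / F_1$ is good on $\{y = 0\}$. Put $\theta = |y|/F_1$, a continuous
function on the compact surface $\Omega/\Gamma$. Then $F_2$ is good on
$\{\theta \leq \theta_0\}$ for some $\theta_0 > 0$.

Choose $L_2$ with $L_2 |y| \geq 4 F_2$ on $\{\theta = \theta_0\}$. Then choose
$\theta_1 \in (0,\theta_0)$ with $2 L_2 |y| \leq F_2/4$ on $\{\theta = \theta_1\}$. The
surface $\{\theta > 0\} \subset \Omega/\Gamma$ has no compact component. So it carries a
smooth function $f$ without critical points on the compact set
$\{\theta \geq \theta_1\}$, and there $f_\xi \neq 0$ for $[\xi] \in \Lambda$. For
$h = e^{L_3 f}$ with $L_3$ large, on this set
\[ (|y| h)_{\xi\bar\xi} = L_3 h \big( L_3 |y| \, |f_\xi|^2 + O(1) \big) > 0 . \]
Therefore $F_3 = L_2 |y| (1 + \tau h)$ is good on $\{\theta \geq \theta_1\}$ for every
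$\tau > 0$. We take $\tau$ so small that $\tau h \leq 1$ there.

Let $\mathsf m$ be a smooth, convex, nondecreasing function on the positive quadrant
which is homogeneous of degree one and equals $\max$ when the ratio of its arguments is
outside $(\frac12, 2)$. If $F_2$ and $F_3$ are good at a point, then so is
$\mathsf m(F_2,F_3)$. Take $F = F_2$ on $\{\theta \leq \theta_1\}$, $F = F_3$ on
$\{\theta \geq \theta_0\}$, and $F = \mathsf m(F_2,F_3)$ in between.
\end{proof}

Write $\zeta \wedge \xi = \det(\zeta,\xi)$. The quantities
\[ \frac{F F_{\xi\bar\xi}}{|\zeta \wedge \xi|^2}, \qquad
   \frac{|F_\xi|}{|\zeta \wedge \xi|}, \qquad
   \frac{F \, |\xi \wedge \xi'|}{|\zeta \wedge \xi| \, |\zeta \wedge \xi'|} \]
are continuous functions on the compact space
$(\Omega \times \Lambda \times \Lambda)/\Gamma$, and the first is positive. Use an
affine coordinate $z$ on $\PP^1$ given by $\zeta = \zeta_0 + z\xi$, where
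$[\xi] \in \Lambda$ and $\zeta_0 \wedge \xi = 1$. We obtain
\begin{equation}
\label{Fest}
 F F_{z\bar z} \geq c, \qquad |F_z| \leq C, \qquad F \leq C \dist(z,\Lambda).
\end{equation}
In particular $F$ extends continuously by zero to $\Lambda$. By \eqref{Fest} we can fix
$a \in (0,1)$ so close to $1$ that
\begin{equation}
\label{Fa}
 (F^a)_{z\bar z} = a F^{a-2} \big( F F_{z\bar z} - (1-a) |F_z|^2 \big) \geq c F^{a-2} .
\end{equation}
We also need the lower bound
\begin{equation}
\label{Flow}
 \sup_{|z - z_1| \leq 2r} F \geq c r \quad \text{for } z_1 \in \Lambda, \ r > 0 .
\end{equation}
To prove it, pick $z_2 \notin \Lambda$ with $|z_2 - z_1| \leq r$. For small $c$, the
function $F^2 - c^2 |z - z_2|^2$ is strictly subharmonic off $\Lambda$. It is positive
at $z_2$ and nonpositive on $\Lambda$. Hence it is positive somewhere on
$|z - z_2| = r$.

Given Hermitian metrics $\chi_\cF$ on $\cF$ and $\chi_\cV$ on $\cV$, set
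\begin{equation}
\label{forms}
 \chi^0 = \chi_\cF \oplus \chi_\cV, \qquad
 \omega = \chi_\cF \oplus \tfrac12 \chi_\cV, \qquad
 \mu_0 = \binom{n-1}{\alpha} .
\end{equation}
The eigenvalues of $\omega$ with respect to $\chi^0$ are $(1,\ldots,1,\frac12)$. By
\eqref{PH},
\begin{equation}
\label{weakcone}
 P_H(\chi^0) \leq \mu_0, \quad \text{with equality if and only if } H = \cF_x .
\end{equation}
The main step is the construction of a singular subsolution at the level $\mu_0$.

\begin{lemma}
\label{lem-singular}
For a suitable $\chi_\cF$ there is a continuous function $u_0$ near $S$, vanishing on
$S$ and locally comparable to $F^a$, with the following property. Off $S$ the function
$u_0$ is smooth, and $W = \chi^0 + \ddb u_0$ satisfies $W > 0$ and $P(W) < \mu_0$.
\end{lemma}

\begin{proof}
Define
\[ \mathcal N(X) = \Big( \sum_{\gamma \in \Gamma} |\gamma X|^{-4} \Big)^{-1/2},
   \qquad [X] \in D, \]
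where $|X|^2 = \tr XX^*$. The translates of a small disc in $\Omega$ are disjoint and
have spherical area at least $c|\gamma|^{-4}$, so $\sum |\gamma|^{-4} < \infty$. As
$\gamma \to \infty$ in $\Gamma$, every limit of $\gamma/|\gamma|$ has rank one and
kernel in $\Lambda$. Hence $|\gamma X| \geq c |\gamma| \, |X|$ on compact subsets of
$D$. It follows that $\mathcal N$ is smooth, positive, $\Gamma$-invariant and
homogeneous of degree two.

Let $\zeta \wedge X \in \C^3$ be the vector whose entries are the wedge products of
$\zeta$ with the columns of $X$. It is $SL_2(\C)$-invariant and does not vanish near
$S$. Put
\[ \beta = \log \frac{\mathcal N(X)}{|\zeta \wedge X|^2}, \qquad
   u_0 = \big( F(\zeta) \, e^\beta \big)^a . \]
The function $u_0$ is invariant and has degree zero in $X$ and in $\zeta$, so it is
defined on $M$ near $S$. The derivatives of $\beta$ along $\cF$ are well defined as
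well.

We claim that at each point of $S$ there is $e \in \cF$ with
\begin{equation}
\label{Levi}
 \beta_e = 0, \qquad \beta_{e\bar e} > 0 .
\end{equation}
Choose a unit vector $\mathsf v \in \C^3$ with $X \mathsf v = 0$, and consider the
holomorphic curve $X_\tau = X + \tau \zeta \mathsf v^*$. Then
\[ \zeta \wedge X_\tau = \zeta \wedge X, \qquad
   |\gamma X_\tau|^2 = |\gamma X|^2 + |\tau|^2 |\gamma \zeta|^2 . \]
So $\beta(X_\tau) = \beta(X) + c |\tau|^2 + O(|\tau|^4)$ with $c > 0$. This proves
\eqref{Levi}.

Cover $S$ by finitely many product charts with fiber coordinate $z$ as above. In these
charts $\beta$ is smooth up to $S$. By \eqref{Fest} and \eqref{Fa}, near $S$ and for
$e \in \cF$,
\begin{gather*}
 (u_0)_{z\bar z} \geq c \, u_0 F^{-2}, \qquad
 (u_0)_{e\bar e} \geq a u_0 \beta_{e\bar e}, \\
 |(u_0)_{e\bar z}| \leq C u_0 \big( F^{-1} |\beta_e| + |e| \big).
\end{gather*}
Therefore
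\begin{equation}
\label{mixed}
 \frac{|(u_0)_{e\bar z}|^2}{(u_0)_{z\bar z}}
 \leq C_0 u_0 |\beta_e|^2 + C u_0 F^2 |e|^2,
\end{equation}
where $C_0$ does not depend on the metrics in \eqref{forms}.

By \eqref{Levi}, the Hermitian form
$\mathcal Q(e) = a \beta_{e\bar e} - C_0 |\beta_e|^2$ on $\cF$ has a positive direction
at each point of $S$. So near each point it has positive trace with respect to some
metric. The trace is linear in the dual metric. A partition of unity therefore gives a
metric $\chi_\cF$ with
\[ \tr_{\chi_\cF} \mathcal Q > 0 \quad \text{on } S . \]
Fix this metric and any $\chi_\cV$.

We have $W_{z\bar z} \geq (u_0)_{z\bar z} > 0$ and
$W_{e\bar z} = (u_0)_{e\bar z}$. By \eqref{mixed}, the Schur complement
$\mathcal S(e) = W_{e\bar e} - |W_{e\bar z}|^2 / W_{z\bar z}$ satisfies
\[ \mathcal S \geq \chi_\cF + u_0 \big( \mathcal Q - C F^2 \chi_\cF \big). \]
So $W > 0$ near $S$. Taylor expansion of $P_\cF$ at $\chi_\cF$ gives
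$P_\cF(\mathcal S) \leq \mu_0 - c u_0$ there.

In an $\omega$-orthonormal frame adapted to $\cF \oplus \cV$, the number $P(W)$ is the
sum of the principal $\alpha \times \alpha$ minors of $W^{-1}$. The $\cF$-block of
$W^{-1}$ is $\mathcal S^{-1}$, which is bounded. By the block inversion formula and
\eqref{mixed}, the last diagonal entry of $W^{-1}$ is at most
$C / W_{z\bar z} \leq C F^2 / u_0$. By Fischer's inequality, each minor involving the
last index is at most $C F^2 / u_0$. Hence
\[ P(W) \leq \mu_0 - c F^a + C F^{2-a} . \]
Since $a < 1$, this is less than $\mu_0$ near $S$ and off $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Let $N_0$ be a compact neighborhood of $S$ on which Lemma~\ref{lem-singular} applies,
and choose $0 < 3\epsilon_0 < \min_{\partial N_0} u_0$. Let $\vartheta$ be smooth and
nondecreasing, with $\vartheta(t) = t$ for $t \leq 2\epsilon_0$ and $\vartheta$ constant
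for $t \geq 3\epsilon_0$. Then $u_* = \vartheta(u_0)$ extends by a constant to a
continuous function on $M$, smooth off $S$.

Take a smooth function $\lambda \geq 0$ which vanishes on $\{u_* \leq \epsilon_0\}$ and
equals $1$ on $\{u_* \geq 2\epsilon_0\}$. Put $\chi = (1 + L\lambda) \chi^0$, and keep
$\omega$ as in \eqref{forms}. For $L$ large,
\begin{equation}
\label{sub}
 \chi_{u_*} > 0, \qquad P(\chi_{u_*}) < \mu_0 \qquad \text{on } M \setminus S .
\end{equation}

Let $u$ be any admissible function. Since $S$ is a union of leaves, at a maximum point
of $u|_S$ we have $\chi_u|_\cF \leq \chi_\cF$. By Lemma~\ref{lem-gap},
\begin{equation}
\label{lower}
 P(\chi_u) > P_\cF(\chi_u) \geq \mu_0 \quad \text{at that point.}
\end{equation}
In particular $\mu(M) \geq \mu_0$.

Next we bound the slopes of subvarieties, using the admissible function $0$. Since
$\chi \geq \chi^0$, \eqref{weakcone} gives $P_H(\chi) < \mu_0$ for $H \neq \cF_x$. Every
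subspace $E$ of codimension at least two lies in such a hyperplane, so
$P_E(\chi) < \mu_0$. By compactness there is $\epsilon > 0$ such that
$P_E(\chi) \leq \mu_0 - \epsilon$ for all these $E$ and for all $E \in \mathcal K$. By
Lemma~\ref{lem-transverse},
\[ \mu(V) \leq \mu_0 - \epsilon \leq \mu(M) - \epsilon
   \quad \text{for every irreducible } V \neq M . \]

Finally, suppose that $u$ is admissible and $P(\chi_u)$ is constant. By \eqref{lower}
the constant exceeds $\mu_0$. Let $x_1$ be a maximum point of $u_* - u$. If
$x_1 \notin S$, then $\chi_{u_*} \leq \chi_u$ at $x_1$, and \eqref{sub} gives
$P(\chi_u) < \mu_0$ there. This is a contradiction.

If $x_1 \in S$, let $z_1$ be its fiber coordinate. Along the fiber,
\[ u_* \leq u - u(x_1) \leq C |z - z_1| . \]
But by \eqref{Flow}, the supremum of $u_*$ over $|z - z_1| \leq 2r$ is at least
$c r^a$ for small $r$. Since $a < 1$, this is again a contradiction. Hence \eqref{eq}
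has no admissible solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GChen} G. Chen, \emph{The J-equation and the supercritical deformed
Hermitian-Yang-Mills equation}, Invent. Math. 225 (2021), 529--602.

\bibitem{XChen} X.-X. Chen, \emph{A new parabolic flow in K\"ahler manifolds},
Comm. Anal. Geom. 12 (2004), 837--852.

\bibitem{CS} T. Collins and G. Sz\'ekelyhidi, \emph{Convergence of the J-flow on toric
manifolds}, J. Differential Geom. 107 (2017), 47--81.

\bibitem{DaP} V. Datar and V. Pingali, \emph{A numerical criterion for generalised
Monge-Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. 31 (2021),
767--814.

\bibitem{Del} P. Delano\"e, \emph{Hessian equations on compact non-negatively curved
Riemannian manifolds}, Calc. Var. PDE 16 (2003), 165--176.

\bibitem{Dem} J.-P. Demailly, \emph{Regularization of closed positive currents of type
(1,1) by the flow of a Chern connection}, Aspects Math. E26, Vieweg, 1994, 105--126.

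\bibitem{DP} J.-P. Demailly and M. P\u{a}un, \emph{Numerical characterization of the
K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

\bibitem{Don} S. K. Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J. Math. 3
(1999), 1--15.

\bibitem{FLM} H. Fang, M. Lai and X.-N. Ma, \emph{On a class of fully nonlinear flows in
K\"ahler geometry}, J. Reine Angew. Math. 653 (2011), 189--220.

\bibitem{FM} H. Fang and B. Ma, \emph{On a fully nonlinear elliptic equation with
differential forms}, Adv. Math. 454 (2024).

\bibitem{GS} B. Guan and W. Sun, \emph{On a class of fully nonlinear elliptic equations
on Hermitian manifolds}, Calc. Var. PDE 54 (2015), 901--916.

\bibitem{GLZ} P. Guan, Q. Li and X. Zhang, \emph{A uniqueness theorem in K\"ahler
geometry}, Math. Ann. 345 (2009), 377--393.

\bibitem{GuoSong} B. Guo and J. Song, \emph{Sup-slopes and sub-solutions for fully
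nonlinear elliptic equations}, preprint, 2024.

\bibitem{GuoSong2} B. Guo and J. Song, \emph{Stability and gradient estimates for fully
nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

\bibitem{Kis} C. O. Kiselman, \emph{The partial Legendre transformation for
plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem{LS} M. Lejmi and G. Sz\'ekelyhidi, \emph{The J-flow and stability}, Adv. Math.
274 (2015), 404--431.

\bibitem{Mok} N. Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of
nonnegative holomorphic bisectional curvature}, J. Differential Geom. 27 (1988),
179--214.

\bibitem{Nori} M. V. Nori, \emph{The Schottky groups in higher dimensions}, Contemp.
Math. 58 (1986), 195--197.

\bibitem{Shi} B. Shiffman, \emph{On the removal of singularities of analytic sets},
Michigan Math. J. 15 (1968), 111--120.

\bibitem{Song} J. Song, \emph{Nakai-Moishezon criterions for complex Hessian equations},
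arXiv:2012.07956.

\bibitem{SW} J. Song and B. Weinkove, \emph{On the convergence and singularities of the
J-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. 61 (2008),
210--229.

\bibitem{Sroka} M. Sroka, \emph{Remarks on Hessian quotient equations on Riemannian
manifolds}, J. Funct. Anal. 289 (2025), 111123.

\bibitem{Sun1} W. Sun, \emph{On a class of fully nonlinear elliptic equations on closed
Hermitian manifolds}, J. Geom. Anal. 26 (2016), 2459--2473.

\bibitem{Sun2} W. Sun, \emph{On a class of fully nonlinear elliptic equations on closed
Hermitian manifolds II: $L^\infty$ estimate}, Comm. Pure Appl. Math. 70 (2017),
172--199.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact
Hermitian manifolds}, J. Differential Geom. 109 (2018), 337--378.

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{The complex Monge-Amp\`ere equation on
compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010), 1187--1195.

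\bibitem{Urb} J. Urbas, \emph{Hessian equations on compact Riemannian manifolds},
Nonlinear Problems in Mathematical Physics and Related Topics II, Kluwer/Plenum, 2002,
367--377.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and
the complex Monge-Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
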